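\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sH}{\mathcal H}
\newcommand{\sA}{\mathcal A}
\newcommand{\sO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

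\title[Rigidity of Kac--Moody Schubert varieties]{Homological rigidity of Schubert varieties in Kac--Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Schubert variety in $G/P$ is homologically rigid when its translates are the only subvarieties in its homology class. Ding and Li proved this property for smooth Schubert varieties, when $G$ is semisimple and the marked roots are long. We extend their theorem to all symmetrizable Kac--Moody groups. When the generalized Cartan matrix is symmetric, we also remove the smoothness hypothesis and classify the homologically rigid Schubert varieties in every $G/P$: rigidity fails exactly when the Dynkin diagram contains one of two explicit configurations, of types $A$ and $D$. In particular, the spherical Schubert varieties in the affine Grassmannians of type $ADE$ are homologically rigid. These results hold although infinitesimal rigidity can fail, even for a line.
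\end{abstract}

\maketitle

\section{Introduction}

We study the subvarieties which represent a Schubert class in a complex flag variety $X=G/P$, where $G$ may be \emph{infinite-dimensional}. A Schubert variety $X_0\subset X$ is called \emph{homologically rigid} if every subvariety $Z$ with $[Z]=[X_0]$ in $H_*(X,\Z)$ has the form $g\cdot X_0$ with $g\in G$.

Let $R$ be the set of simple roots and write $P=P_J$ with $J\subset R$, so that $P_\emptyset=B$. The roots in $I=R\setminus J$ are called marked. For semisimple $G$ and $|I|=1$, the smooth Schubert varieties were treated by Hong--Mok \cite{HM} and Hong--Kwon \cite{HK} through varieties of minimal rational tangents. Combining this with the fiber bundle structures of Richmond--Slofstra \cite{RS}, Ding and Li obtained the following.

\begin{theorem}[Theorem 1.2 in \cite{DL}]\label{thm-DL}
Let $G$ be a semisimple algebraic group. If the marked roots are long, then every smooth Schubert variety in $G/P_J$ is homologically rigid.
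\end{theorem}

Singular Schubert varieties need not be rigid. Criteria in terms of Schubert indices are due to Coskun \cite{Cos11,Cos14} and Liu \cite{Liu} for ordinary and orthogonal Grassmannians, and to Liu--Sheshmani--Yau \cite{LSY} for flag varieties of types $A$, $B$ and $D$. All these results concern finite-dimensional groups.

From now on $G$ is a symmetrizable Kac--Moody group and $J\subset R$ is arbitrary. Then $X=G/P_J$ is the union of its Schubert varieties $X(w)$, which are projective. By a subvariety of $X$ we mean an irreducible closed subvariety of one of them. A real root is \emph{long} if no simple root in the same component of the Dynkin diagram is longer. Our first result is as follows.

\begin{theorem}\label{thm-smooth}
Let $G$ be a symmetrizable Kac--Moody group and $X(w)\subset G/P_J$ a smooth Schubert variety, with $w$ minimal in its coset. If the marked roots in the support of $w$ are long, then $X(w)$ is homologically rigid.
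\end{theorem}

When the generalized Cartan matrix is symmetric, we decide rigidity for all Schubert varieties. Let $\lambda$ be the sum of the fundamental weights of the marked roots. Given $w$, put $\eta(\beta)=(w\lambda,\beta)$. We call a positive root $\beta$ \emph{tangent}, \emph{neutral} or \emph{normal} according as $\eta(\beta)$ is negative, zero or positive.

\begin{definition}\label{def-flex}
Let $\Gamma_L$ be the full subdiagram on $L=\{\alpha_1,\dots,\alpha_m\}\subset R$, where $m\geq3$. It is \emph{flexible for $w$} if one of the following holds in Bourbaki's numbering.
\begin{enumerate}
\item[(A)] $\Gamma_L$ has type $A_m$, its normal nodes are exactly $\alpha_1$ and $\alpha_m$, and $\alpha_1+\dots+\alpha_m$ is not normal.
\item[(D)] $\Gamma_L$ has type $D_m$, its only normal node is $\alpha_1$, and neither $\alpha_1+\dots+\alpha_{m-2}+\alpha_{m-1}$ nor $\alpha_1+\dots+\alpha_{m-2}+\alpha_m$ is normal.
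\end{enumerate}
Here $D_3$ is $A_3$ with $\alpha_1$ in the middle, and any leaf of $D_4$ may serve as $\alpha_1$.
\end{definition}

\begin{theorem}\label{thm-class}
Let $G$ be a Kac--Moody group with symmetric generalized Cartan matrix, and let $J\subset R$ be arbitrary. A Schubert variety $X(w)\subset G/P_J$ is homologically rigid if and only if no subdiagram is flexible for $w$.
\end{theorem}

Thus every failure of rigidity comes from a finite-dimensional Levi subgroup of type $A$ or $D$. Cycles and multiple edges in the diagram contribute nothing new.

\begin{corollary}\label{cor}
The following are homologically rigid.
\begin{enumerate}
\item[(i)] All Schubert varieties, if the Cartan matrix is symmetric and the diagram has no full subdiagram of type $A_3$. This includes the affine flag varieties of $SL_2$ and $SL_3$.
\item[(ii)] All closures of $H(\C[[t]])$-orbits in the affine Grassmannian of a simply connected simple group $H$ of type $ADE$.
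\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{thm-smooth} needs a hypothesis on root lengths in infinite type as well (Example \ref{ex-short}). For non-symmetric matrices we do not classify the rigid Schubert varieties outside the range of Theorem \ref{thm-smooth}. We do not consider multiples of Schubert classes.
\end{remark}

The new difficulty in infinite dimension is that a rigid Schubert variety can have first order deformations which do not come from the Lie algebra (Example \ref{ex-line}). So rigidity cannot be proved by showing that the space of such deformations vanishes. We study its torus weights instead. For Theorem \ref{thm-smooth} we follow torus fixed points along the edges of the moment polytope. This uses neither \cite{HM} nor \cite{RS}, and also gives a short proof of Theorem \ref{thm-DL}. For Theorem \ref{thm-class} we show that an actual deformation produces a weight which the Weyl group can move out of the negative cone, and that such a weight forces a flexible subdiagram.

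Section \ref{s-pre} contains the preliminaries. Theorem \ref{thm-smooth} is proved in Section \ref{s-smooth}, and Theorem \ref{thm-class} and Corollary \ref{cor} in Section \ref{s-sym}.

\section{Preliminaries}\label{s-pre}

\subsection{Kac--Moody algebras and flag varieties}
Our references are \cite{Kac,Kum}. Let $\fg$ be a symmetrizable Kac--Moody algebra, $\fb$ its standard Borel subalgebra and $\fu$ the sum of the positive root spaces. Let $G\supset B=TU$ be the minimal Kac--Moody group and its Borel subgroup, and $W$ the Weyl group. We scale the invariant form so that long roots have norm $(\beta,\beta)=2$. For $L\subset R$, let $\Sigma^+_L$ be the set of positive roots supported on $L$, and $G_L$ the derived group of the corresponding Levi subgroup. A real root $\beta$ has a reflection $s_\beta$, a root group $U_\beta$, a rank one subgroup $G_\beta$, and root vectors $e_\beta$, $f_\beta=e_{-\beta}$.

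Imaginary roots have norm at most $0$, and $W$ permutes the positive imaginary roots. In particular, \emph{tangent roots are real}. If a simple root $\alpha$ lies in the support of a positive root $\beta$, then $\fg_\beta$ lies in the ideal of $\fu$ generated by $e_\alpha$. Dually,
\begin{equation}\label{eq-socle}
f_\alpha\in U(\fu)\,\xi\qquad\text{for every nonzero }\xi\in\fg_{-\beta}.
\end{equation}

We realize $X$ as the orbit of the highest weight line in $\PP(V)$, where $V=V(\lambda)$. Its $T$-fixed points are the lines $x_v$ of weight $v\lambda$, for $v\in W$. The cell $Bx_v$ is isomorphic to the $T$-module whose weights are the positive roots $\gamma$ with $(v\lambda,\gamma)<0$, each occurring once. Its closure $X(v)$ is normal \cite[Theorem 8.2.2]{Kum}, and the classes $[X(v)]$ form a basis of $H_*(X,\Z)$. The group $B$ acts on $X(v)$ through a connected solvable algebraic group whose Lie algebra is a quotient of $\fb$.

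For $p\in X$, let $\fg_p\subset\fg$ be the stabilizer of $p$. Then
\begin{equation}\label{eq-tangent}
T_pX(v)\subset\fg/\fg_p\subset T_p\PP(V)\qquad(p\in X(v)).
\end{equation}
This is a well-known consequence of the quadratic equations of $X$ (cf.\ \cite{PK}). Indeed, by translation it suffices to consider a highest weight vector $u_0$ and a tangent vector $u$ of weight $\lambda-\mu$, with $\mu\neq0$. The split Casimir operator acts on $u\otimes u_0+u_0\otimes u\in V(2\lambda)$ by $(\lambda,\lambda)$. Taking components in $u_0\otimes V$ gives $(\lambda,\mu)u\in\fg u_0$, and $(\lambda,\mu)>0$.

\subsection{Subvarieties in a Schubert class}
Fix $X_0=X(w)$. A \emph{translate} always means a $G$-translate of $X_0$. Let $D\subset R$ be the set of simple roots which are not normal. The stabilizer of $X_0$ is $P_D$. For $X(v)\supset X_0$, let $\sH_v$ be the set of subvarieties of $X(v)$ with class $[X_0]$. The next lemma is the usual degeneration argument, as in \cite{Bri} and \cite[Section 2]{HM}.

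\begin{lemma}\label{lem-hilb}
The set $\sH_v$ is a projective closed subset of the Hilbert scheme of $X(v)$, and $X_0$ is its only $B$-fixed point. If $X_0$ is smooth, so is every member of $\sH_v$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closure of the set of members with a given Hilbert polynomial. A $B$-fixed point of $\mathcal K$ is the special fiber of a flat family over a smooth curve with integral total space. Its cycle is $B$-stable of class $[X_0]$, hence equals $X_0$. Since $X_0$ is normal, Hironaka's lemma \cite[III.9.12]{Har} shows that this generically reduced fiber is reduced. By Borel's fixed point theorem, $X_0$ therefore lies in every $B$-orbit closure in $\mathcal K$. So only one Hilbert polynomial occurs. The remaining assertions follow because integrality and smoothness are open conditions.
\end{proof}

We give $\sH_v$ its reduced structure.

\begin{lemma}\label{lem-attract}
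Suppose that $X_0$ is not homologically rigid.
\begin{enumerate}
\item There are $v,y\in W$ and a regular dominant cocharacter $\rho$ such that
\[\sA=\{Z\in\sH_v\mid \textstyle\lim_{t\to0}\rho(t)Z=yX_0\}\]
has dimension greater than that of the orbit $U\cdot yX_0$.
\item Some $\sH_v$ contains a non-translate $Z$ whose $T$-orbit is a curve with $X_0$ in its closure.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\sH_v$ containing a non-translate, and a regular dominant $\rho$ with the same fixed points on $\sH_v$ as $T$. We first find a non-translate whose limit under $\rho$ is a translate. This is clear if all $T$-fixed members are translates. Otherwise embed $\sH_v$ in the projective space of a $B$-module, and choose a $T$-fixed non-translate $Z_0$ of largest $\rho$-weight. It is moved by $U_\alpha$ for some simple root $\alpha$. The point $Z_1=\lim_{c\to\infty}\exp(ce_\alpha)Z_0$ is $T$-fixed of larger weight, so it is a translate. After enlarging $v$, the non-translate $s_\alpha\exp(e_\alpha)Z_0$ lies in $\sH_v$, and its limit is $s_\alpha Z_1$.

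A $T$-fixed translate has the form $yX_0$. So for some $y$ the set $\sA$ contains a non-translate. This set is an affine $B$-variety contracted to $yX_0$ by $\rho$. By the Bruhat decomposition, the translates in $\sA$ form the orbit $U\cdot yX_0$. This orbit is closed, being a unipotent orbit, and it lies in every irreducible component of $\sA$. This proves (1).

The orbit is isomorphic to a $T$-module. Extend its coordinates to $T$-eigenfunctions on $\sA$. By (1) their common zero set has positive dimension, and it contains no translate except $yX_0$. The closure of any nontrivial $T$-orbit in it is an affine toric variety with fixed point $yX_0$, so it contains a one-dimensional orbit. Translating by $y^{-1}$ gives (2).
\end{proof}

\subsection{Infinitesimal deformations}
Let $M$ be the union over $v$ of the spaces $\Hom(\mathcal I_{X_0/X(v)},\sO_{X_0})$, which are the tangent spaces at $X_0$ to the Hilbert schemes. It is a locally finite $B$-module, and a $P_\alpha$-module for each $\alpha\in D$. By \eqref{eq-tangent}, the value of $\phi\in M$ at a smooth point $p\in X_0$ lies in $(\fg/\fg_p)/T_pX_0$.

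Let $\fn$ and $\fa$ be the sums of the root spaces of the tangent roots and of the normal roots, respectively. The values at $x_w$ lie in
\[N=\fg/(\fb+\fg_{x_w})\cong\bigoplus_{\beta\text{ normal}}\fg_{-\beta}.\]
For $z\in\fa$ we write $\langle\phi,z\rangle=(\phi(x_w),z)$. Since $\exp(\fn)x_w$ is dense in $X_0$, we have a $T$-equivariant injection
\begin{equation}\label{eq-jets}
M\hookrightarrow\Hom(U(\fn),N),\qquad\phi\mapsto\bigl(u\mapsto(u\phi)(x_w)\bigr).
\end{equation}
So every weight of $M$ is the negative of a nonempty sum of positive roots.

The conjugates of $\fb$ span $\fg$, so $\fg$ maps to $M$. Let $F$ be the image. The kernel is a $\fb$-submodule containing $\fp_D$ and no $f_\alpha$ with $\alpha\in R\setminus D$. Hence $F=\fg/\fp_D$ by \eqref{eq-socle}.

\begin{proposition}\label{prop-criterion}
Suppose that $y\mu$ is a nonnegative combination of simple roots for every weight $-\mu$ of $M/F$ and every $y\in W$. Then $X_0$ is homologically rigid.
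\end{proposition}

\begin{proof}
Otherwise take $\sA$ as in Lemma \ref{lem-attract}. Its tangent space at $yX_0$ lies in the part of $yM$ of positive $\rho$-weight. By hypothesis this part lies in $yF$. It is therefore the image of $\fu$, which is the tangent space of $U\cdot yX_0$. This contradicts Lemma \ref{lem-attract}(1).
\end{proof}

\begin{example}\label{ex-line}
Let $X$ be the affine Grassmannian of $SL_2$, with $I=\{\alpha_0\}$, and let $X_0$ be the line $X(s_{\alpha_0})$. The root spaces of $-\alpha_0-\alpha_1$ and $-2\alpha_0-\alpha_1$ give a summand $\sO(1)^{\oplus2}$ of its normal bundle. This summand has four independent sections, and only three come from $\fg$. Thus $M\neq F$, although $X_0$ is rigid by either of our theorems.
\end{example}

We shall transport information along $T$-stable curves, in the spirit of Carrell--Kuttler \cite{CK}. Say that $z\in\fg$ is \emph{conormal} at a smooth point $p\in X_0$ if it is orthogonal to the preimage of $T_pX_0$ in $\fg$.

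\begin{lemma}\label{lem-constant}
Let $C=G_\gamma x_v$ be a curve in the smooth locus of $X_0$, with $\gamma$ real. Suppose $z\in\fg$ is conormal at the general point of $C$. Then $z$ is conormal at every $p\in C$, and $(\phi(p),z)$ is independent of $p$ for each $\phi\in M$.
\end{lemma}

\begin{proof}
The spaces $\fg/\fg_p$ form a $G_\gamma$-homogeneous subbundle of $T\PP(V)|_C$, which is a direct sum of bundles of finite rank. It contains $TX_0|_C$ as a subbundle. The first assertion follows by continuity. Then $(\phi(p),z)$ is a regular function on $C\cong\PP^1$.
\end{proof}

\section{Homological rigidity of smooth Schubert varieties}\label{s-smooth}

In this section $X_0$ satisfies the hypotheses of Theorem \ref{thm-smooth}. Let $T'\subset T$ be a subtorus of codimension one. From the weights of the cells we see that $X^{T'}=X^T$ if no real root is trivial on $T'$. Otherwise exactly one positive real root $\beta$ is trivial on $T'$, and the connected components of $X^{T'}$ are the orbits $G_\beta x_v$.

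Let $\Pi$ be the convex hull of the weights $v\lambda$ with $x_v\in X_0$. Each of these weights is a vertex of $\Pi$.

\begin{lemma}\label{lem-edge}
If $v\lambda$ and $v'\lambda$ span an edge of $\Pi$, then $x_v$ and $x_{v'}$ lie on a curve $G_\gamma x_v\subset X_0$, where $\gamma$ is a long root.
\end{lemma}

\begin{proof}
Choose a cocharacter whose minimum on $\Pi$ is attained exactly on the edge. Taking limits under it retracts an open subset of $X_0$ onto the locus $C\subset X_0$ of points all of whose weights lie on the edge. So $C$ is irreducible. It contains $x_v$ and $x_{v'}$ and is fixed pointwise by a subtorus of codimension one. Hence $C=G_\gamma x_v$ for a real root $\gamma$.

Pull back $\sO_{\PP^1}(1)$ by the retraction. Since $X_0$ is smooth, it extends to a line bundle on $X_0$ of degree one on $C$. The group $H^2(X_0,\Z)$ is generated by the classes of the fundamental weights $\omega_\alpha$, for $\alpha$ marked and in the support of $w$. Write $v^{-1}\gamma=\sum c_\alpha\alpha$. The degree of such a class on $C$ is $\pm c_\alpha(\alpha,\alpha)/(\gamma,\gamma)$, and $(\alpha,\alpha)=2$. Thus $1$ is an integer multiple of $2/(\gamma,\gamma)\geq1$, so $\gamma$ is long.
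\end{proof}

For a positive real root $\beta$, let $E_\beta$ be the set of $p\in X_0^T$ with $G_\beta p\not\subset X_0$. Such a point is fixed by $U_\beta$. It is isolated in the fixed locus of $(\ker\beta)^\circ$ on $X_0$, which is smooth. Hence $-\beta$ is not a weight of $T_pX_0$, and $e_\beta$ is conormal at $p$.

\begin{lemma}\label{lem-coherent}
For $\phi\in M$, the number $(\phi(p),e_\beta)$ is the same for all $p\in E_\beta$.
\end{lemma}

\begin{proof}
Let $p\in E_\beta$, and consider an edge of $\Pi$ from $p$ to $p'$ along which $(\,\cdot\,,\beta)$ does not decrease. By Lemma \ref{lem-edge}, its direction is a long root $\gamma$ with $(\beta,\gamma)\geq0$, and $C=U_\gamma p\cup\{p'\}$ lies in $X_0$. For $k\geq1$ the vector $\beta+k\gamma$ has norm greater than $2$, so it is not a root. In particular $U_\gamma$ fixes $e_\beta$, so $e_\beta$ is orthogonal to the stabilizer of each point of $U_\gamma p$.

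On the affine line $U_\gamma p$, the bundle $TX_0$ has a frame of $T$-eigensections. Their weights are the weights of $T_pX_0$. If one of them paired nontrivially with $e_\beta$, the result would be a monomial of some degree $k\geq0$, and its weight would be $-\beta-k\gamma$. This is impossible. Hence $e_\beta$ is conormal along $C$. Lemma \ref{lem-constant}, applied to $f_\beta$, shows that $p'\in E_\beta$. Applied to $\phi$, it gives $(\phi(p),e_\beta)=(\phi(p'),e_\beta)$.

Fix a vertex of $\Pi$ maximizing $(\,\cdot\,,\beta)$. Every vertex is joined to it by a path of edges along which this function does not decrease. The lemma follows.
\end{proof}

The next step recovers $X_0$ from its fixed points; compare the equivariant rigidity theorem of Buch--Chaput--Perrin \cite{BCP}. By Lemma \ref{lem-hilb} the universal family is smooth, so its $T'$-fixed locus is smooth and proper over $\sH_v^{T'}$.

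\begin{lemma}\label{lem-fixed}
If $Z\in\sH_v^{T'}$ and $Z^{T'}\subset X_0$, then $Z=X_0$.
\end{lemma}

\begin{proof}
By the preceding remark, every $Z'$ in the closure of the $T$-orbit of $Z$ satisfies $(Z')^{T'}\subset X_0$. If $Z'$ is $T$-stable, it contains the fixed point of each cell that it meets. Then $Z'\subset X_0$, so $Z'=X_0$. The orbit closure thus has only one $T$-fixed point, and must be a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Suppose $X_0$ is not rigid. Take $Z$ as in Lemma \ref{lem-attract}(2), and let $T'$ be the identity component of its stabilizer in $T$. Then $Z$ and $X_0$ meet the same components of $X^{T'}$. If $X^{T'}=X^T$, Lemma \ref{lem-fixed} gives $Z=X_0$, a contradiction. So some positive real root $\beta$ is trivial on $T'$. We enlarge $v$ so that $X(v)$ contains $G_\beta Z$.

On a $T$-stable neighborhood of $X_0$ in $\sH_v^{T'}$, each $p\in E_\beta$ defines a regular function $c_p$ by
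\[Z'\cap G_\beta p=\{\exp(c_p(Z')f_\beta)\,p\}.\]
This neighborhood contains $Z$. The function $c_p$ has weight $\beta$, and $dc_p(\phi)=(\phi(p),e_\beta)/(f_\beta,e_\beta)$. Let $\mathfrak m$ be the maximal ideal at $X_0$. Lemma \ref{lem-coherent} shows that $c_p-c_{p'}\in\mathfrak m^2$ for $p,p'\in E_\beta$.

A real root is primitive in the root lattice. So \eqref{eq-jets} shows that the weights of $\mathfrak m/\mathfrak m^2$ are positive integer multiples of $\beta$. Hence $\beta$ is not a weight of $\mathfrak m^k/\mathfrak m^{k+1}$ for any $k\geq2$, and $c_p=c_{p'}$ near $X_0$. Thus all $c_p(Z)$ equal one number $c$. The $T'$-fixed locus of $\exp(-cf_\beta)Z$ lies in $X_0$. By Lemma \ref{lem-fixed} we get $Z=\exp(cf_\beta)X_0$, a contradiction.
\end{proof}

\begin{example}\label{ex-short}
Take rank two, with $\langle\alpha_1,\alpha_2^\vee\rangle=-1$, $\langle\alpha_2,\alpha_1^\vee\rangle\leq-2$ and $I=\{\alpha_1\}$. Then $X(s_2s_1)$ is a projective plane. It contains the lines $X(s_1)$ and $G_{\alpha_2}x_{s_1}$. Both are $T$-stable, and their roots have different lengths. So they are homologous, but neither is a translate of the other.
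\end{example}

\section{Homological rigidity in the symmetric case}\label{s-sym}

In this section the Cartan matrix is symmetric and $X_0=X(w)$ is arbitrary. All real roots have norm $2$.

\subsection{The non-rigid cases}
The deformations below break an incidence relation or an isotropy condition. For classical groups, deformations of this kind appear in \cite{Cos11,Cos14,LSY}.

\begin{proposition}\label{prop-flex}
If some $\Gamma_L$ is flexible for $w$, then $X_0$ is not homologically rigid.
\end{proposition}

\begin{proof}
Write $w=w_Lw'$, where $w_L$ lies in the Weyl group of $L$ and $w'\lambda$ is dominant for $L$. Let $L'\subset L$ consist of the nodes orthogonal to $w'\lambda$. Put $Y=P_L/P_{L'}$, a finite-dimensional flag variety, and consider
\[Y\xleftarrow{\ \pi\ }P_L\times^{P_{L'}}X(w')\xrightarrow{\ \psi\ }X.\]
The map $\psi$ is an embedding on the open $P_L$-orbit. So $Y'\mapsto\psi(\pi^{-1}Y')$ is an injective, $P_L$-equivariant operation on subvarieties, given on classes by $\psi_*\pi^*$. It sends the Schubert variety $Y_0\subset Y$ of $w_L$ to $X_0$.

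The variety $\psi(\pi^{-1}Y')$ is stable under the connected center of the Levi subgroup of $P_L$. A point of $G/P_D$ fixed by this torus is $G_L$-conjugate to a $T$-fixed point, as one sees on each cell. So if $\psi(\pi^{-1}Y')$ is a translate, then $Y'$ is stable under a Borel subgroup of $G_L$. It therefore suffices to find $Y'$ of class $[Y_0]$ whose stabilizer in $G_L$ is not parabolic.

The codimension of $Y_0$ is the number of normal roots in $\Sigma_L^+$. Use the standard coordinates $\ve_i$, and write $\eta_i$ for the coordinates of the restriction of $\eta$. The fixed point $w_L\in Y$ is the flag obtained by filtering the standard representation by decreasing values of $\eta$.

\emph{Type} (A). We have $\eta_1>\eta_2\leq\dots\leq\eta_m>\eta_{m+1}$ and $\eta_1\leq\eta_{m+1}$. Put
\[a=\#\{i\mid\eta_i>\eta_{m+1}\},\qquad b=\#\{i\mid\eta_i\geq\eta_1\}.\]
Then $1\leq a\leq b-2$ and $b\leq m$, and $Y_0$ has codimension $c=a+m+1-b<m$. The flags in $Y$ have members $\Lambda\subset\Lambda'$ of dimensions $a$ and $b$. For a line $\ell$ and a hyperplane $H$ in $\C^{m+1}$, the locus
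\[Y(\ell,H)=\{\Lambda\subset H,\ \ell\subset\Lambda'\}\]
is the zero scheme of a section of $\Lambda^*\oplus\C^{m+1}/\Lambda'$, which has rank $c$. Where $\ell\not\subset\Lambda$ it is smooth and irreducible of codimension $c$. The rest is empty or has codimension $m>c$. So all $Y(\ell,H)$ are irreducible and have the same class. For the $B$-stable pair $(\ell,H)$ this locus contains $w_L$, so it equals $Y_0$. For $\ell\not\subset H$ it determines $H=\sum\Lambda$ and $\ell=\bigcap\Lambda'$, so its stabilizer is not parabolic.

\emph{Type} (D). We have $\eta_2\leq\dots\leq\eta_{m-1}\leq-|\eta_m|$ and $\eta_2<\eta_1\leq-|\eta_m|$. The normal roots in $\Sigma_L^+$ are the $\ve_1-\ve_i$ with $\eta_i<\eta_1$. Their number $a$ satisfies $1\leq a\leq m-2$. The flags in $Y$ have an isotropic member $\Lambda$ of dimension $a$, spanned at $w_L$ by the vectors of the corresponding weights $-\ve_i$. For a line $\ell\subset\C^{2m}$, the locus $Y(\ell)=\{\Lambda\perp\ell\}$ is the zero scheme of a section of $\Lambda^*$. Where $\ell\not\subset\Lambda$ it is smooth and irreducible of codimension $a$. The rest is empty or has codimension $2m-a-1>a$. As before, all $Y(\ell)$ have class $[Y_0]$. For non-isotropic $\ell$ we have $\sum\Lambda=\ell^\perp$, so the stabilizer is not parabolic.
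\end{proof}

\subsection{Admissible roots}
We use the following elementary facts.
\begin{itemize}
\item The interior members of a root string are imaginary, since they have smaller norm than its ends.
\item If $\beta,\gamma$ are real and $\beta-\gamma$ is a root, then $(\beta,\gamma)>0$ and $\beta+\gamma$ is not a root.
\item If $\beta$ is real and $\gamma,\beta-\gamma$ are roots, then $[\fg_\gamma,\fg_{\beta-\gamma}]=\fg_\beta$. This follows from $[f_\beta,\fg_\gamma]\neq0$ and the invariance of the form.
\end{itemize}

\begin{lemma}\label{lem-tits}
Let $\epsilon$ be a neutral imaginary root and $\gamma$ a real root, of either sign, with $\eta(\gamma)<0$. Then $\epsilon+\gamma$ is not a root.
\end{lemma}

\begin{proof}
Suppose $\beta=\epsilon+\gamma$ is a root. It is not positive imaginary, since $\eta(\beta)<0$. It is not negative imaginary, since then all $W$-conjugates of $-\gamma=\epsilon-\beta$ would be positive. So $\beta$ is real, and $k=(\beta,\gamma)\geq2$ because $(\epsilon,\epsilon)\leq0$. The imaginary root $s_\beta\epsilon=\epsilon+(k-2)\beta$ is not tangent, so $k=2$. Then $(s_\beta s_\gamma)^j\gamma=\gamma+2j\epsilon$ is a tangent root for all large $j$. But there are only $\dim X_0$ tangent roots.
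\end{proof}

Call a positive root $\gamma$ \emph{admissible} if it is not tangent, or if $X(s_\gamma w)$ is a divisor in $X_0$.

\begin{lemma}\label{lem-rel}
Let $\gamma$ be admissible, $x\in\fg_\gamma$ and $z\in\fa$. If $(\ad x)^kz\in\fa$ for all $k\geq1$, then
\begin{equation}\label{eq-rel}
\langle x\phi,z\rangle=-\langle\phi,[x,z]\rangle\qquad(\phi\in M).
\end{equation}
The hypothesis holds if $\gamma$ is not tangent, if $[x,z]=0$, or if $z$ has weight $\beta-\gamma$ with $\beta$ a real normal root.
\end{lemma}

\begin{proof}
If $\gamma$ is not tangent, then $x\in\fb\cap\fg_{x_w}$, and \eqref{eq-rel} is the equivariance of evaluation at $x_w$. Otherwise $G_\gamma x_w$ lies in the union of the open cell and a cell of codimension one. By normality it lies in the smooth locus. The hypothesis says that $z$ is conormal along $U_\gamma x_w$. By Lemma \ref{lem-constant}, the function $\langle\exp(-tx)\phi,\exp(-t\ad x)z\rangle$ is constant. Now differentiate.
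\end{proof}

\begin{lemma}\label{lem-adm}
\leavevmode
\begin{enumerate}
\item A positive root which is not admissible is a sum $\gamma_1+\gamma_2$ of positive roots, where $\gamma_1$ is real and not normal, and $\gamma_2$ is imaginary or not normal. In particular, simple roots are admissible.
\item Let $\beta$ be a real normal root and $\gamma_0$ a positive root such that $\beta-\gamma_0$ is a normal root. Then there is an admissible $\gamma\leq\gamma_0$ such that $\beta-\gamma$ is a normal root.
\item Let $\alpha$ be a normal simple root. If $\gamma\neq\alpha$ is admissible for $s_\alpha w$, then $s_\alpha\gamma$ is admissible for $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma$ be tangent, and consider the positive roots made negative by $s_\gamma$. The codimension of $X(s_\gamma w)$ in $X_0$ is the number of tangent ones minus the number of normal ones. Apart from $\gamma$, these roots fall into pairs $\{\zeta,\zeta'\}$ with $\zeta'=-s_\gamma\zeta$. We have $\zeta+\zeta'=k\gamma$ with $k=(\zeta,\gamma)>0$, so each pair contains a tangent root. If $\gamma$ is not admissible, some pair therefore contains no normal root. If $k=1$ we are done. If $k\geq2$, then $\gamma-\zeta$ is an imaginary root and $s_\gamma(\gamma-\zeta)=\zeta'-\gamma$. So one of $\gamma-\zeta$ and $\gamma-\zeta'$ is a positive imaginary root.

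(2) Take a minimal positive root $\gamma\leq\gamma_0$ with $\beta-\gamma$ a normal root. Suppose it is not admissible, and write $\gamma=\gamma_1+\gamma_2$ as in (1). Since $(\beta,\gamma)>0$, we have $(\beta,\gamma_i)>0$ for some $i$. As $\gamma_i<\beta$, the root $s_\beta\gamma_i$ is negative, so $\gamma_i$ is real. Then $\gamma_i$ is not normal, and $\beta-\gamma_i$ is a normal root. This contradicts minimality.

(3) Put $y=s_\alpha w$. The root $s_\alpha\gamma$ is tangent for $w$ exactly when $\gamma$ is tangent for $y$. In that case $s_{s_\alpha\gamma}w=s_\alpha s_\gamma y$, and $\dim X(s_\alpha s_\gamma y)\geq\dim X(y)-2=\dim X_0-1$.
\end{proof}

\subsection{Induction to a minimal parabolic subgroup}
We use rank one induction, as in Demazure's proof of Bott's theorem \cite{Dem}. Fix a normal simple root $\alpha$, and write $e=e_\alpha$, $f=f_\alpha$, $s=s_\alpha$, $\omega=\omega_\alpha$, with $[e,f]=\alpha^\vee$. Let $\fu'$ be the sum of the positive root spaces other than $\C e$. For $E=F$, $M$ or $M/F$, put
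\[Q(E)=H^0\bigl(P_\alpha/B,\ P_\alpha\times^B(E\otimes\C_\omega)\bigr).\]
This is a $P_\alpha$-module. Evaluation at the base point is a $\fu$-linear map $Q(E)\to E$, written $\phi\mapsto\bar\phi$, which lowers weights by $\omega$. We abbreviate $\langle\bar\phi,z\rangle$ to $\langle\phi,z\rangle$. As a module over $T$ and $\fsl_2=\langle e,\alpha^\vee,f\rangle$, the space $Q(E)$ depends only on the action of $T$ and $e$ on $E$. So $Q(N)$ is also defined, and taking values at $x_w$ gives a $T$- and $\fsl_2$-equivariant map
\[\ev\colon Q(M)\to Q(N).\]

By \eqref{eq-jets}, the weight spaces of these modules in any one coset of $\Z\alpha$ have finite total dimension. So the modules are direct sums of Jordan blocks for $e$. A block with weights $-\mu_0,\dots,-\mu_0-r\alpha$ contributes the sections of the bundle
\begin{equation}\label{eq-block}
\sO_{\PP^1}(c-1)^{\oplus(r+1)},\qquad c=(\mu_0,\alpha)+r.
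\end{equation}
By a \emph{component} of $Q(E)$ we mean a $T$-stable irreducible $\fsl_2$-submodule. It has \emph{label} $\kappa$ if its highest weight is $\omega-\alpha-\kappa$. Its lowest weight is then $\omega-s\kappa$. Its \emph{depth} is the sum of the coefficients in $\kappa$ of the simple roots other than $\alpha$.

We now describe $Q(F)$ and $Q(N)$. In both, the block $\C f$ contributes a component $\C^2$ with label $-\alpha$. By \eqref{eq-jets}, all other components of $Q(M)$ have positive depth. Decompose $\fu'$ into $T$-stable irreducible $\fsl_2$-modules, and let one of them have roots $\kappa,\dots,\kappa+k\alpha$. If $k\geq2$, the imaginary root $\kappa+\alpha$ is normal by Lemma \ref{lem-tits}. So in $F$ and in $N$, the dual module either survives entirely, disappears, or loses exactly its highest vector $\xi\in\fg_{-\kappa}$. By \eqref{eq-block} only the last case contributes. It gives a component with label $\kappa$, which we identify through $\phi\mapsto\bar\phi$ with the span of the vectors $\xi_d=(\ad f)^d\xi$, $1\leq d\leq k$. This component has highest weight $k-1$, and $e\xi_{d+1}=(d+1)(k-d)\xi_d$. Hence $f$ acts on it by
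\begin{equation}\label{eq-twist}
f\cdot\xi_d=\frac{d}{d+1}\,\xi_{d+1}.
\end{equation}
Thus, apart from $-\alpha$:
\begin{itemize}
\item the labels of $Q(F)$ are the $\kappa\in\Sigma_D^+$ with $(\kappa,\alpha)<0$;
\item each label of $Q(N)$ is a non-normal positive root $\kappa$ with $(\kappa,\alpha)<0$ and $\kappa+\alpha$ normal.
\end{itemize}
The map $Q(F)\to Q(N)$ is onto the components with labels in $\Sigma_D^+$, and $\fsl_2$ acts trivially on its kernel.

Call a component $S\subset Q(M)$ \emph{exceptional} if $\ev(S)\neq0$ and its label is a neutral imaginary root outside $\Sigma_D^+$. The following is the main step.

\begin{proposition}\label{prop-main}
If no subdiagram is flexible for $w$, then every component of $Q(M)$ lies in $Q(F)$ or is exceptional.
\end{proposition}

We argue by induction on depth. In the next four lemmas we assume that no subdiagram is flexible, that $S\subset Q(M)$ is a component of positive depth with label $\kappa$, and that the proposition holds in smaller depth. Let $q$ and $q'=f^nq$ be highest and lowest vectors of $S$, where $n=-1-(\kappa,\alpha)$.

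For a simple root $\delta\neq\alpha$, put $a_\delta=-(\delta,\alpha)$, and let $\sigma_\delta\subset\fu'$ be the $\fsl_2$-module generated by $e_\delta$. These modules generate the Lie algebra $\fu'$. The highest root $s\delta$ of $\sigma_\delta$ is admissible by Lemma \ref{lem-adm}(3). The $\fsl_2$-module $\sigma_\delta S$ is a quotient of $\sigma_\delta\otimes S$. It is therefore generated by $e_\delta q$, and also by $e_{s\delta}q'$. Its components have distinct labels $\kappa-\delta-t\alpha$ with $0\leq t\leq a_\delta$, and a trivial component has $t=0$.

\begin{lemma}\label{lem-twist}
Suppose $\ev(S)\neq0$ and $\kappa\notin\Sigma_D^+$. Then all labels of $\sigma_\delta S$ are non-normal positive roots. If $\kappa$ is real or $a_\delta\neq1$, the only possible label is $\kappa-\delta$.
\end{lemma}

\begin{proof}
If the label $-\alpha$ occurred, then $\kappa\in\delta+\Z\alpha$. Being a label of $Q(N)$, it would equal $\delta$ and lie in $D$. So the first assertion follows by induction.

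Suppose a component with $t\geq1$ occurs. It is nontrivial, so by induction $\ev$ does not kill it. Put $x=e_{s\delta}$, $x'=[f,x]$ and $\xi=\ev(q')\in\fg_{-s\kappa}$. Note that $[f,\xi]=0$. In the notation of \eqref{eq-twist}, write $\ev(xq')=\sum_t\xi^{(t)}_{d_t}$ according to components. The $t$-th term lies $t$ steps above the lowest vector of its component. So $\xi^{(t)}_{d_t+1}\neq0$ for some $t$, and both $s\kappa-s\delta$ and $s\kappa-s\delta+\alpha$ are normal roots.

Lemma \ref{lem-rel} applies to $x$ and $x'$. Indeed, if $a_\delta\geq2$ their roots are normal. If $a_\delta=1$, their roots are admissible and $s\kappa$ is a real normal root. Hence $\ev(xq')=[x,\xi]$ and
\[\ev(x'q')=[x',\xi]=[f,[x,\xi]]=\sum_t\xi^{(t)}_{d_t+1}.\]
On the other hand $x'q'=f\cdot xq'$, so \eqref{eq-twist} gives $\ev(x'q')=\sum_t\frac{d_t}{d_t+1}\xi^{(t)}_{d_t+1}$. This is a contradiction.
\end{proof}

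Let $\Theta$ be the set of neutral roots which are simple, or of the form $\delta+\alpha$ with $\delta$ simple and $a_\delta=1$.

\begin{lemma}\label{lem-support}
If $S$ is exceptional, then $\kappa$ is a sum of elements of $\Theta$. In particular, its support contains no normal simple root other than $\alpha$.
\end{lemma}

\begin{proof}
For suitable $x\in\fg_\kappa$ we have $\langle xq,e\rangle=-\langle q,[x,e]\rangle\neq0$ by \eqref{eq-rel}. So some $\sigma_\delta S$ has a component, with label $\kappa-\zeta$ say. By Lemma \ref{lem-twist}, either $\zeta=\delta$, or $a_\delta=1$ and $\zeta=\delta+\alpha$. Also $\kappa-\zeta$ is a non-normal root, so $\eta(\zeta)\geq0$. Lemma \ref{lem-tits} forces $\eta(\zeta)=0$. Thus $\zeta\in\Theta$ and $\kappa-\zeta$ is neutral. If $\kappa-\zeta\in\Sigma_D^+$, it is a sum of neutral simple roots. Otherwise it is the label of an exceptional component, and we conclude by induction.
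\end{proof}

\begin{lemma}\label{lem-real}
If $\ev(S)\neq0$ and $\kappa\notin\Sigma_D^+$, then $S$ is exceptional.
\end{lemma}

\begin{proof}
Since $\kappa$ is a non-normal root, it suffices to show that it is imaginary. Suppose it is real. Then $\langle q',e_{s\kappa}\rangle\neq0$, and each nonzero $\sigma_\delta S$ is a component with label $\kappa-\delta$.

\emph{Case 1: no $\sigma_\delta S$ is exceptional.} The root $\kappa$ is normal for $sw$. We choose a positive root $\gamma_0$ such that $\kappa-\gamma_0$ is a normal root for $sw$, as follows. If $\fu'S=0$, take any such root; one exists because $\kappa$ is not simple. Otherwise $\kappa=\delta+\nu$ with $\nu\in\Sigma_D^+$ and $\delta\neq\alpha$ a normal simple root, and we take $\gamma_0=\nu$.

Apply Lemma \ref{lem-adm}(2) to $sw$ and $\kappa$, obtaining $\gamma\leq\gamma_0$. We have $\gamma\neq\alpha$, since $\kappa-\alpha$ is not a root. By Lemma \ref{lem-adm}(3), $s\gamma$ is admissible for $w$, and $s\kappa-s\gamma$ is normal. Write $e_{s\kappa}=[x,z]$ with $x\in\fg_{s\gamma}$ and $z\in\fg_{s\kappa-s\gamma}$. Then \eqref{eq-rel} gives $xq'\neq0$. This is absurd if $\fu'S=0$. In the other case $xq'$ lies in a sum of components of smaller depth whose labels involve $\delta$. This contradicts the induction hypothesis and Lemma \ref{lem-support}.

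\emph{Case 2: some $\sigma_\delta S$ is exceptional.} Then $\eta(\delta)=\eta(\kappa)\leq0$, so $\delta$ is neutral by Lemma \ref{lem-tits}. By Lemma \ref{lem-support}, $\kappa$ is a sum of elements of $\Theta$. Since $\kappa\notin\Sigma_D^+$, one summand has the form $\delta_0+\alpha$. The set $\Theta$ has no second element $\delta_0'+\alpha$. Indeed, if $\delta_0$ and $\delta_0'$ were adjacent, then $\alpha+\delta_0+\delta_0'$ would be a tangent imaginary root. If they were not, these three nodes would form a flexible $D_3$.

Let $K$ be the connected component of $\delta_0$ in the diagram formed by $\delta_0$ and the neutral simple roots. A positive root with support $K$ is tangent, hence real. So $K$ has finite type by \cite[Theorem 5.6]{Kac}. Suppose a node of $K\setminus\{\delta_0\}$ is adjacent to $\alpha$, and let $\gamma$ be the sum of the nodes on the path in $K$ from it to $\delta_0$. Then $\gamma+\alpha$ is a neutral imaginary root, against Lemma \ref{lem-tits}. Thus $K\cup\{\alpha\}$ is a tree with simple edges and leaf $\alpha$. It has no branch node, since the one nearest to $\alpha$ would yield a flexible subdiagram of type (D). So it is a chain $\alpha,\delta_0,\delta_1,\dots,\delta_r$.

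We claim that $(\kappa,\delta_i)\leq0$ for $i\geq1$. If $b=(\kappa,\delta_i)>0$, then by \eqref{eq-rel} the space $e_{\delta_i}^bS$ is a component not killed by $\ev$. Its label $s_{\delta_i}\kappa$ is real and outside $\Sigma_D^+$, against the induction hypothesis.

Let $c_i$ be the coefficient of $\delta_i$ in $\kappa$, and put $c_{r+1}=0$. The claim says that the sequence $c_0,\dots,c_{r+1}$ is convex. As $c_0>0$, we get $c_1<c_0$. The coefficient of $\alpha$ is also $c_0$, so $(\kappa,\delta_0)=c_0-c_1>0$. Hence $[e_{s\delta_0},f_{s\kappa}]\neq0$. The root $s\delta_0$ is neutral and $s\kappa-s\delta_0$ is normal, so \eqref{eq-rel} gives $\sigma_{\delta_0}S\neq0$. Its label $\kappa-\delta_0$ is normal, against Lemma \ref{lem-twist}.
\end{proof}

\begin{lemma}\label{lem-vanish}
If $\ev(S)=0$, then $S\subset Q(F)$.
\end{lemma}

\begin{proof}
Suppose $S\not\subset Q(F)$. We shall find a flexible subdiagram.

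\emph{Step 1: $0\neq\fu'S\subset Q(F)$.} If $\fu'S=0$, the image of $S$ in $M$ is a nonzero $\fu$-submodule vanishing at $x_w$, against \eqref{eq-jets}. Next suppose $\sigma_\delta S$ has an exceptional component with label $\epsilon$. Then $\langle e_{s\delta}q',z\rangle\neq0$ for some $z\in(\ad e)^d\fg_\epsilon$ with $d\geq1$. If $s\delta$ is tangent, then $e_{s\delta}$ commutes with $\fg_\epsilon$ by Lemma \ref{lem-tits}. It also commutes with $e$, hence with $z$. So \eqref{eq-rel} applies whether or not $s\delta$ is tangent, and contradicts $\ev(S)=0$. By induction all $\sigma_\delta S$ lie in $Q(F)$.

\emph{Step 2: $\gamma=s\kappa-\alpha$ is a tangent root, and}
\begin{equation}\label{eq-linear}
\langle e_\gamma q',e\rangle\neq0.
\end{equation}
We first show that $\langle\fu'S,e\rangle\neq0$. Choose $\delta$ with $\sigma_\delta S\neq0$. This is a single component, because the labels of $Q(F)$ are distinct modulo $\Z\alpha$. If it is $\C^2$ we are done. Otherwise let $\nu\in\Sigma_D^+$ be its label and $[f,\xi]$, with $\xi\in\fg_{-\nu}$, its highest vector. The space $e_{s\delta}S$ is nonzero and stable under $e$, so $e_{s\delta}\phi=[f,\xi]$ for a weight vector $\phi\in S$. Choose $x\in\fg_\nu$ with $(x,\xi)\neq0$. Then $xe_{s\delta}\phi$ maps to a nonzero multiple of $f$ in $F$. Moreover $x\phi=0$, since $\omega-\alpha-s\delta$ is not a weight of $Q(F)$. Hence $\langle[x,e_{s\delta}]\phi,e\rangle\neq0$.

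Now $\fu'S\subset\fu'q'+eQ(M)$, and $\langle eQ(M),e\rangle=0$ by \eqref{eq-rel}. So $\langle\fu'q',e\rangle\neq0$. By weights, $\gamma$ is a root and $\langle\fg_\gamma q',e\rangle\neq0$. By \eqref{eq-rel} and $\ev(S)=0$, it is tangent.

We have $(\gamma,\alpha)=n-1$. If $n\geq2$, then $\gamma-\alpha$ is a tangent root, hence real. Therefore $n\leq2$. Put $\mu=\kappa+\alpha=s\gamma$. This is a positive real root, $q$ has weight $\omega-\mu$, and $(\mu,\alpha)=1-n$.

Since $S\not\subset Q(F)$, there is a least $i$ such that the image of $f^iq$ in $M$ is not in $F$. By Step 1, its class in $M/F$ is killed by $\fu$. As $M/F$ is a $G_\delta$-module for $\delta\in D$, we obtain
\begin{equation}\label{eq-anti}
(\mu+n\alpha,\delta)\leq(\mu+i\alpha,\delta)\leq0\qquad(\delta\in D).
\end{equation}
Below we use that every weight of $Q(F)$ is $\omega$ or $\omega$ minus a root.

\emph{Step 3: the case $i=0$.} For $\delta\in D$ the vector $\mu-\delta$ has norm at least $4$, so $e_\delta q=0$. Hence $e_\delta q\neq0$ for a normal simple root $\delta\neq\alpha$. We have $\mu\neq\delta$, since $s\mu$ is tangent. So
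\[\mu=\delta+\nu+d\alpha,\qquad\nu\in\Sigma_D^+\cup\{0\},\quad d\geq1.\]
As $\mu-\delta$ is a root and $s_\delta\mu$ is positive, $(\mu,\delta)=1$. This reads $da_\delta=1+(\nu,\delta)\leq1$. If $a_\delta=0$, then $e_\delta q$ is a highest vector. In both cases $d=1$. Now $2=(\mu,\mu)=1+(\mu,\nu)+(1-n)$. By \eqref{eq-anti} it follows that $n=0$ and that $\mu$ is orthogonal to the support of $\nu$.

So $\mu$ is dominant on its support $L$, and pairs nontrivially exactly with $\alpha$ and $\delta$. By \cite[Theorem 4.3]{Kac}, $\Gamma_L$ has finite type, and $\mu$ is its highest root. Thus $\Gamma_L$ has type $A_m$, with ends $\alpha$ and $\delta$ and with inner nodes in $D$.

Suppose $\mu$ is normal. Lemma \ref{lem-adm}(2) gives an admissible $\zeta\leq\mu-\alpha$ with $\mu-\zeta$ a normal root. Then $\zeta$ is the sum over a segment of $\Gamma_L$ starting at $\delta$. The root vectors of the inner nodes kill $q$, and $e_\delta\bar q$ is a nonzero multiple of $f_{\mu-\delta}$. Hence $e_\zeta\bar q$ is a nonzero multiple of $f_{\mu-\zeta}$. So $\langle e_\zeta q,e_{\mu-\zeta}\rangle\neq0$, against \eqref{eq-rel}. Therefore $\mu$ is not normal. In particular $m\geq3$, and $\Gamma_L$ is flexible of type (A).

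\emph{Step 4: the case $i\geq1$.} Here $n\in\{1,2\}$, and $\mu=\gamma-(n-1)\alpha$ is tangent. Suppose $\bar q=0$. Then some nonzero $e_\delta q$ lies in the kernel of $Q(F)\to F$, which is the line of weight $\omega$. So $\mu=\delta$. Then $\gamma=s\delta$ is admissible and $[e_\gamma,e]=0$, so \eqref{eq-rel} contradicts \eqref{eq-linear}. We may therefore assume $\bar q=f_\mu\neq0$ in $F$.

By \eqref{eq-socle} and Step 1, $\alpha$ is the only normal node in the support $L$ of $\mu$. Let $d\geq1$ be its coefficient. Choose a simple root $\delta$ with $b=(\mu,\delta)>0$, and write $a=a_\delta$. Then $\delta\in D$. The vector $e_\delta^bq\in Q(F)$ is nonzero of weight $\omega-s_\delta\mu$, and $s_\delta\mu$ is real. So either $s_\delta\mu=\alpha$, or $s_\delta\mu=s\nu=\nu+d\alpha$ for a real $\nu\in\Sigma_D^+$. The first alternative gives $1-n=2-a^2$, which is impossible. The second gives
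\[\mu=\nu+d\alpha+b\delta,\qquad ab=d+n-1,\qquad b=da-(\nu,\delta).\]
In particular $a\geq1$. Suppose $a\geq2$. If $\nu\neq\delta$, then $(\nu,\delta)$ is at most the coefficient of $\delta$ in $\nu$, which is at most $d/a$ because $d=-(\nu,\alpha)$. If $\nu=\delta$, then $(\nu,\delta)=2\leq a=d$. In both cases $b\geq\max(d,2)$, so $ab\geq d+2$, a contradiction. Thus $a=1$.

By \eqref{eq-anti} we have $b\leq n$, so $d=1$ and $b=n$. If $n=2$, then $\mu-\delta$ is an imaginary root with $2(\mu-\delta)=\gamma+\nu$, so it is tangent. This is impossible, and hence $n=1$.

The vector $\mu+\alpha$ has norm $4$, contains $\alpha$ with coefficient $2$, and satisfies $(\mu+\alpha,\alpha)=2$. By \eqref{eq-anti} it is orthogonal to $L\setminus\{\alpha\}$. So $\Gamma_L$ has finite type, and its fundamental weight at $\alpha$ is $(\mu+\alpha)/2$, of norm $1$. The diagonal entries of the inverse Cartan matrices of type $ADE$ now show that $\Gamma_L$ has type $D_m$, $m\geq3$, with $\alpha=\alpha_1$. In standard coordinates $\mu+\alpha=2\ve_1$.

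For $\delta'\in L\setminus\{\alpha\}$ we have $e_{\delta'}q'=0$, since $2\ve_1-\delta'$ has norm $6$. Also $eq'=q$ maps to $f_{\ve_1+\ve_2}$. Apply the elements $e_{\delta'}$ to this last equation. We find, for every root $\zeta=\ve_1\pm\ve_j$, that $e_\zeta q'$ maps to a nonzero multiple of $f_{2\ve_1-\zeta}$.

Suppose one of $\ve_1\pm\ve_m$ is normal. Call it $\beta$ and the other $\zeta$. The roots $\ve_1-\ve_j$ with $1<j<m$ are then normal, being obtained from $\beta$ by subtracting an element of $\Sigma_D^+$. Every decomposition of $\zeta$ into two positive roots involves one of them, and both summands are real. So $\zeta$ is admissible by Lemma \ref{lem-adm}(1). But $[e_\zeta,e_\beta]=0$ and $\langle e_\zeta q',e_\beta\rangle\neq0$, against \eqref{eq-rel}. Hence $\Gamma_L$ is flexible of type (D).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
The assertion holds in depth zero. Let $S$ have positive depth. If $\kappa\notin\Sigma_D^+$, apply Lemma \ref{lem-real} or Lemma \ref{lem-vanish}. If $\kappa\in\Sigma_D^+$, there is $q_0\in Q(F)$ of the same weight as $q$ with $eq_0=0$ and $\ev(q_0)=\ev(q)$. If $q\neq q_0$, apply Lemma \ref{lem-vanish} to the component generated by $q-q_0$. In either case $q\in Q(F)$.
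\end{proof}

\subsection{The rigid cases}

\begin{proof}[Proof of Theorem \ref{thm-class}]
One direction is Proposition \ref{prop-flex}. Suppose that no subdiagram is flexible. Let $\Omega$ consist of the positive imaginary roots and of all $\mu$ such that $-\mu$ is a weight of $M/F$. We claim that
\begin{equation}\label{eq-omega}
s_\alpha\Omega\subset\Omega+\Z_{\geq0}\,\alpha\qquad(\alpha\in R).
\end{equation}
This is clear for imaginary roots. It is also clear for $\alpha\in D$, since then $G_\alpha$ acts on $M/F$. Let $\alpha$ be normal, and let $-\mu=-\mu_0-j\alpha$ be a weight of a block of $M/F$ as in \eqref{eq-block}. If $c\leq0$, then $s_\alpha\mu=\mu_0+(r-j-c)\alpha$, as required.

If $c\geq1$, the block contributes to $Q(M/F)$ a component with lowest weight $\omega-\mu_0-r\alpha$, that is, with label $\kappa=s_\alpha(\mu_0+r\alpha)$. The blocks of $F$ have $c\geq0$, so their bundles have no $H^1$, and $Q(M)\to Q(M/F)$ is onto. Our component thus lifts to a component of $Q(M)$ outside $Q(F)$. By Proposition \ref{prop-main}, $\kappa$ is a positive imaginary root. Since $s_\alpha\mu=\kappa+(r-j)\alpha$, this proves \eqref{eq-omega}.

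Every $y\neq1$ in $W$ can be written as $y's_\alpha$ with $y'$ shorter and $y'\alpha>0$. So \eqref{eq-omega} and induction on length show that each $y\Omega$ consists of nonnegative combinations of simple roots. By Proposition \ref{prop-criterion}, $X_0$ is homologically rigid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every flexible subdiagram contains one of type $A_3$, which gives (i). In (ii), the affine node $\alpha_0$ is the only normal simple root, so type (A) cannot occur. The two roots in Definition \ref{def-flex}(D) would have the form $\alpha_0+\nu$ with $\nu$ a positive root of $H$. Let $\theta$ be the highest root of $H$. Then $\eta(\alpha_0+\nu)\geq\eta(\alpha_0+\theta)=1$, because $\alpha_0+\theta$ is $W$-invariant. So these roots are normal, and Theorem \ref{thm-class} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bri} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003), 13--23.

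\bibitem{BCP} A. S. Buch, P.-E. Chaput and N. Perrin, \emph{Rigidity of equivariant Schubert classes}, preprint.

\bibitem{CK} J. B. Carrell and J. Kuttler, \emph{Smooth points of $T$-stable varieties in $G/B$ and the Peterson map}, Invent. Math. \textbf{151} (2003), 353--379.

\bibitem{Cos11} I. Coskun, \emph{Rigid and non-smoothable Schubert classes}, J. Differential Geom. \textbf{87} (2011), 493--514.

\bibitem{Cos14} I. Coskun, \emph{Rigidity of Schubert classes in orthogonal Grassmannians}, Israel J. Math. \textbf{200} (2014), 85--126.

\bibitem{Dem} M. Demazure, \emph{A very simple proof of Bott's theorem}, Invent. Math. \textbf{33} (1976), 271--272.

\bibitem{DL} C. Ding and Q. Li, \emph{Homological rigidity and Schur rigidity of Schubert varieties in rational homogeneous spaces}, arXiv:2607.18593.

\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

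\bibitem{HK} J. Hong and M. Kwon, \emph{Rigidity of smooth Schubert varieties in a rational homogeneous manifold associated to a short root}, arXiv:1907.09694.

\bibitem{HM} J. Hong and N. Mok, \emph{Characterization of smooth Schubert varieties in rational homogeneous manifolds of Picard number 1}, J. Algebraic Geom. \textbf{22} (2013), 333--362.

\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem{Kum} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem{Liu} Y. Liu, \emph{The rigidity problem in orthogonal Grassmannians}, arXiv:2210.14540.

\bibitem{LSY} Y. Liu, A. Sheshmani and S.-T. Yau, \emph{Rigid Schubert classes in partial flag varieties}, arXiv:2401.11375.

\bibitem{PK} D. H. Peterson and V. G. Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{80} (1983), 1778--1782.

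\bibitem{RS} E. Richmond and W. Slofstra, \emph{Billey--Postnikov decompositions and the fibre bundle structure of Schubert varieties}, Math. Ann. \textbf{366} (2016), 31--55.

\end{thebibliography}

\end{document}
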